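\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{The complexity of approximate computation in bit streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online convolution in the cell probe model. A pattern of $n$ bits is fixed, a stream arrives one bit at a time, and after every arrival we must report the inner product of the pattern with the latest $n$ bits. Assuming a conjecture on Toeplitz matrices, Clifford, Jalsenius and Sach showed that some pattern requires $\Omega(\lg^2 n/(w\lg\lg n))$ amortised time when answers are exact and cells hold $w\in\Omega(\lg n)$ bits.

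We determine the complexity unconditionally for almost every pattern, every cell size $w\ge1$ and every additive error $0\le E\le\sqrt n$. It is
\[
 \Theta\left(1+\frac{\lg n}{w}+\frac{\lambda^2}{(w+\lg\lambda)\lg\lambda}\right),
 \qquad\text{where }\lambda=\lg\left(4+\frac{\sqrt n}{1+E}\right).
\]
The lower bound holds even if each answer need only be good with a small constant probability. The upper bound is deterministic and holds for all patterns. The proof shows that almost every Toeplitz matrix has the conjectured entropy, even after polynomially large noise is added. We also obtain tight bounds for online Hamming distance and $L_2$-rearrangement distance on bit streams.
\end{abstract}

\section{Introduction}

We consider the time needed to compare a fixed pattern $F\in\{0,1\}^n$ with a stream of bits. Whenever a bit arrives, and before the next one is seen, we must report a function of $F$ and the last $n$ bits. In \emph{online convolution} this function is the inner product.

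Clifford, Jalsenius and Sach~\cite{CJS-bits} showed how to prove lower bounds for such problems when the symbols are much smaller than the memory cells. Their \emph{lop-sided information transfer} technique requires that $\ell$ consecutive outputs reveal $\Omega(\ell\lg\ell)$ bits about the preceding inputs. For cells of $w\in\Omega(\lg n)$ bits they obtained a bound of $\Omega(\lg^2n/(w\lg\lg n))$ per arrival for the $L_2$-rearrangement distance. They obtained the same bound for convolution under a conjecture about the entropy of Toeplitz matrices.

Both results concern a specially assembled pattern, exact answers and large cells. It is therefore possible that typical patterns are easy, or that the difficulty lies only in the last few bits of each answer. We show that neither is the case. Almost all patterns are hard, and they stay hard when answers may be wrong by $n^{0.49}$. We find the full trade-off between time and accuracy, for all cell sizes.

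\subsection*{Previous cell probe lower bounds}

In the cell probe model~\cite{Yao}, computation is free and an algorithm pays for each memory cell that it reads or writes. Lower bounds in this model apply to the word-RAM. The main methods for dynamic problems include the chronogram of Fredman and Saks~\cite{FS}, the information transfer of \Patrascu\ and Demaine~\cite{PD}, and the cell sampling argument of Larsen~\cite{Larsen}. Ko~\cite{Ko} recently gave an $\Omega((\lg n/\lg\lg n)^2)$ bound for a dynamic Boolean problem.

For streams of $\delta$-bit symbols and $w\in\Omega(\lg n)$, information transfer gives $\Omega(\delta\lg n/w)$ for convolution and Hamming distance~\cite{CJ,CJS-time}. This is trivial for bit streams. For arbitrary $w$ the bound $\Omega(\delta\lg n/(w+\lg\lg n))$ is known~\cite{CJS-edit}, which is $\Omega(\lg n/\lg\lg n)$ when $\delta=w=1$. All of these streaming bounds are for exact answers. For the space needed to approximate Hamming distance in a stream, see~\cite{CS}.

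\subsection{Our results}

\paragraph{Entropy at every scale}
An $\ell\times O(\ell\lg\ell)$ Toeplitz matrix has only $O(\ell\lg\ell)$ free bits, so its rows cannot be analysed as if they were independent. We instead expose the matrix one block of columns at a time. Suppose that many choices of the next block would add little entropy. Then the difference of two such choices also adds little, and we can find a difference of any prescribed magnitude that is well conditioned. This forces the output to be nearly full at every scale already. Hence the entropy grows steadily until it is close to its maximum.

Our use of Gaussian smoothing and submodularity across scales follows work on self-similar measures by Hochman~\cite{Hochman} and by Breuillard and Varj\'u~\cite{BV}. The differencing step is in the spirit of the entropic sumset calculus~\cite{Tao}.

\paragraph{Online convolution}
An algorithm has \emph{error $E$ with probability $p$} if, for every stream and every arrival, its answer is within $E$ of the truth with probability at least $p$. Throughout, $n$ is sufficiently large and
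\[
 \lambda=\lg\left(4+\frac{\sqrt n}{1+E}\right),\qquad
 \tau=1+\frac{\lg n}{w}+\frac{\lambda^2}{(w+\lg\lambda)\lg\lambda}.
\]

\begin{thm}[\textbf{Online convolution}]\label{thm:conv}
Fix a constant $0<p\le1$. Let $w\ge1$ and $0\le E\le\sqrt n$.
\begin{enumerate}
\item[(a)] For all but a $2^{-\Omega(n/2^\lambda)}$ fraction of the patterns $F\in\{0,1\}^n$, every algorithm for online convolution that has error $E$ with probability $p$ takes $\Omega(\tau)$ expected amortised time per arrival.
\item[(b)] For every pattern there is a deterministic algorithm that always has error at most $E$ and takes $O(\tau)$ amortised time per arrival.
\end{enumerate}
\end{thm}

The last term of the lower bound holds even on a uniformly random stream. For $w=\Theta(\lg n)$, the theorem says that constant time is possible exactly when $\lambda=O(\sqrt{\lg n\lg\lg n})$. Applying (a) with error $n^{(1-\epsilon)/2}$ and (b) with error $0$ gives the following. Write
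\[
 \tau_0=1+\frac{\lg^2n}{(w+\lg\lg n)\lg\lg n}.
\]

\begin{cor}\label{cor:exact}
Fix $p$ and $0<\epsilon<1/2$. For all but a $2^{-n^{1-\epsilon}}$ fraction of patterns, and all $w\ge1$ and $0\le E\le n^{1/2-\epsilon}$, online convolution with error $E$ and probability $p$ has complexity $\Theta(\tau_0)$.
\end{cor}

In particular the bit probe complexity is $\Theta((\lg n/\lg\lg n)^2)$. Thus the denominator $w+\lg\lg n$, which arises from the encoding in~\cite{CJS-edit}, is the correct one for our problem. The exceptional fraction cannot be reduced to $2^{-n^{1-o(1)}}$, as we show at the end of Section~\ref{sec:upper}.

\paragraph{Toeplitz matrices}
We write $H$ for entropy, $h$ for differential entropy and $I$ for mutual information.

\begin{thm}[\textbf{Toeplitz entropy}]\label{thm:toeplitz}
For every $0<\eta<1$ there is an integer $K\ge2$ with the following property. Let $k,s,\ell$ be positive integers with $K^2\le s\le\ell$. Let $v$ be uniform in $\{0,1\}^{3k\ell}$ and let $Z$ be an independent standard Gaussian vector in $\mathbb R^\ell$. Then all but a $k2^{-s/K^4}$ fraction of the $\ell\times3k\ell$ $(0,1)$-Toeplitz matrices $M$ satisfy
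\[
 H(Mv)\ \ge\ I(v;Mv+\sqrt s\,Z)\ \ge\ \ell\cdot\min\left\{\frac{k}{K^2},\ \frac{1-\eta}{2}\lg\frac{\ell}{s}\right\}.
\]
\end{thm}

Conjecture~1 of~\cite{CJS-bits} asks for constants $\alpha,\gamma\in(0,1]$ and, for each $\ell$, one such matrix of height $\ell$ and width $\alpha\ell\lg\ell$ with $H(Mv)\ge\gamma\ell\lg\ell$. It follows with $\alpha=1$ by taking $\eta=1/2$, $s=\lceil\sqrt\ell\rceil$ and $k=\lfloor(\lg\ell)/3\rfloor$. Extra columns cannot reduce the entropy, and small heights affect only $\gamma$. For $k=O(\lg\ell)$ the factor $1/2$ in the theorem is best possible, since each coordinate of $Mv$ has variance $O(k\ell)$. We do not determine the best constant in place of $1/K^2$.

\paragraph{Online Hamming distance and pattern matching with address errors}
The $L_2$-rearrangement distance~\cite{Amir} between two strings is the minimum of $\sum_j(j-\pi(j))^2$ over the permutations $\pi$ that turn one into the other. It is infinite if there is no such permutation.

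\begin{thm}[\textbf{Online Hamming and $L_2$-rearrangement distance}]\label{thm:other}
Fix $p$ and $0<\epsilon<1/2$, and let $w\ge1$. For every binary pattern, both distances can be computed online, exactly and deterministically, in $O(\tau_0)$ amortised time. Error $n^{1/2-\epsilon}$ with probability $p$ requires $\Omega(\tau_0)$ expected amortised time. For Hamming distance this holds for all but a $2^{-n^{1-\epsilon}}$ fraction of patterns. For $L_2$-rearrangement distance it holds for some pattern of every large even length $n$.
\end{thm}

Our upper bounds are amortised and rely on free computation. We make no claim about worst-case time or about upper bounds on the word-RAM.

\section{Lop-sided information transfer}\label{sec:transfer}

We use the lop-sided intervals of~\cite{CJS-bits}. We arrange them in a tree of large degree, as in the trade-off bounds of~\cite{PD}, which removes the need for gaps between intervals. Logarithms are binary and $[m]=\{0,\dots,m-1\}$.

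\subsection{Notation for the online problems}

Put $f[d]=F[n-1-d]$ for $d\in[n]$, and $f[d]=0$ otherwise. The bit at arrival $t$ is $U[t]$, with $U[t]=0$ for $t<0$. The correct output is
\[
 A[t]=\sum_d f[d]\,U[t-d],
\]
and the algorithm reports $A'[t]$.

Memory is an unbounded array of $w$-bit cells, and nothing else is retained between arrivals. The algorithm may depend on $F$, and its initial memory may depend on $F$ and on its coins. An arrival costs one unit plus the number of probes made. Amortised time is the worst case, over all streams of length $T\ge n$, of the expected total cost divided by $T$.

\subsection{Hard distributions}\label{sec:hard}

Until Section~\ref{sec:reading} we consider only the last term of $\tau$, and $U$ is uniform in $\{0,1\}^n$. We may assume that $\lambda$ exceeds any constant depending on $p$, as otherwise this term is $O(1)$. Take $K$ from Theorem~\ref{thm:toeplitz} with $\eta=p/2$, and set
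\[
 k=\lceil K^2\lambda\rceil,\qquad s=\lceil n2^{-\lambda/2}\rceil,\qquad
 \ell_j=\lceil n2^{-\lambda/4}\rceil(6k)^j,\qquad \kappa_j=\tfrac12\lg(\ell_j/s).
\]
Let $L$ be the largest integer with $\ell_L\le n$. Then $L=\Theta(\lambda/\lg\lambda)$. Since $1+E\le2\sqrt n\,2^{-\lambda}$ and $2^\lambda\le n$, we have
\begin{equation}\label{eq:params}
 s\ge\max\{E^2,K^2\},\qquad \lambda/8-1\le\kappa_j\le\lambda/4\quad\text{for }j\in[L].
\end{equation}

For $j\in[L]$, let $M_j$ be the $\ell_j\times3k\ell_j$ matrix with $M_j[a,b]=f[a+b+1]$. We call $F$ \emph{hard} if
\begin{equation}\label{eq:hard}
 I(v;M_jv+\sqrt s\,Z)\ge(1-p/2)\,\kappa_j\ell_j\qquad\text{for all }j\in[L].
\end{equation}
All the indices $a+b+1$ are below $n$. So for a uniformly random $F$, reversing the columns of $M_j$ gives a uniformly random Toeplitz matrix. By Theorem~\ref{thm:toeplitz}, the fraction of patterns that are not hard is at most
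\[
 Lk\,2^{-s/K^4}\le2^{-n/2^\lambda}.
\]
Here we used that $Lk$ is polynomial in $\lambda$ and that $s\ge2^{\lambda/2}\cdot n/2^\lambda$. From now on we fix a hard pattern and an algorithm that has error $E$ with probability $p$.

\subsection{Two intervals and the information transfer}

Let $n'$ be the largest multiple of $\ell_L$ that is at most $n$, so $n'\ge n/2$. A \emph{second interval} at level $j\in[L]$ is a set of arrivals
\[
 W=[i\ell_j,(i+1)\ell_j)\subseteq[n']\qquad\text{with }(i\bmod 6k)\ge3k.
\]
Its \emph{first interval} consists of the $3k\ell_j$ arrivals immediately before it. At each level the second intervals are disjoint and cover at least $n/4$ arrivals.

The \emph{information transfer} $\calI_W$ is the set of reads during $W$ of cells whose most recent write took place in the first interval of $W$. Let $P_W$ be the number of probes during $W$, and let $P$ be the total number of probes over the $n$ arrivals.

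\begin{lem}\label{lem:count}
Summing over the second intervals of all levels, $\sum_W|\calI_W|\le P$ and $\sum_WP_W\le LP$.
\end{lem}
\begin{proof}
Consider a read in $\calI_W$, where $W$ has level $j$. The read and the preceding write lie in the same aligned block of $\ell_{j+1}$ arrivals, but in different aligned blocks of $\ell_j$ arrivals. The blocks are nested, so this determines $j$ and hence $W$. The second claim holds because an arrival lies in at most one second interval per level.
\end{proof}

\section{Proving the lower bound}

For a second interval $W$, let $A'_W$ be the answers reported during $W$. Let $\Gamma_W$ consist of all the coins of the algorithm and all the inputs outside the first interval of $W$. We bound $H(A'_W\mid\Gamma_W)$ from both sides.

\subsection{Upper bound on the entropy}

Following~\cite{CJS-edit}, we identify a transferred cell by when it is read, which avoids paying for its address.

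\begin{lem}\label{lem:Hupper}
$H(A'_W\mid\Gamma_W)\le1+(w+2+2\lg L)\,\Ex|\calI_W|+2\,\Ex[P_W]/L$.
\end{lem}
\begin{proof}
Number the probes during $W$ from $1$ to $P_W$. For each read in $\calI_W$, in order, write the following: a bit $1$; the difference $d$ between its number and the previously recorded one (initially $0$), in a prefix-free code of at most $2\lg d+1$ bits; and the $w$ bits read. Finish with a bit $0$.

A decoder who knows $\Gamma_W$ simulates the algorithm up to the first interval, skips that interval, and then simulates $W$. Recorded reads are answered from the encoding. Any other read is of a cell that has its initial contents, or was last written before the first interval or during $W$. The simulated memory therefore answers it correctly, and the decoder obtains $A'_W$.

Put $m=|\calI_W|$. The differences sum to at most $P_W$, so by concavity the length is at most $1+(w+2)m+2m\lg(P_W/m)$. Since $\lg y\le y$,
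\[
 m\lg\frac{P_W}{m}=m\lg L+m\lg\frac{P_W}{Lm}\le m\lg L+\frac{P_W}{L}.
\]
The encoding is prefix-free, so its expected length bounds the entropy.
\end{proof}

\subsection{Lower bound on the entropy}

\begin{lem}\label{lem:Hlower}
If $W$ has level $j$, then $H(A'_W\mid\Gamma_W)\ge p\lambda\ell_j/20$.
\end{lem}
\begin{proof}
We drop the subscript $j$. Let $v$ list the inputs of the first interval, most recent first. The correct outputs during $W$ are $Mv+c$, where $c$ is determined by $\Gamma_W$. Let $Y=Mv+\sqrt sZ$, with $Z$ independent of everything else. As $Y$ is independent of $\Gamma_W$,
\begin{equation}\label{eq:fano}
 H(A'_W\mid\Gamma_W)\ge I(A'_W;Y\mid\Gamma_W)\ge h(Y)-\sum_{i\in[\ell]}h(Y_i\mid A'_W,\Gamma_W).
\end{equation}

Fix $i$, and let $q\le1-p$ be the probability that the $i$-th answer in $W$ is wrong by more than $E$. Revealing whether this happens reduces the $i$-th conditional entropy by at most one bit. If it does not happen, then $A'_W$ and $\Gamma_W$ predict $Y_i$ with mean squared error at most $E^2+s\le2s$. If it does, then the constant $\Ex Y_i$ predicts $Y_i$ with mean squared error at most $(3k\ell/4+s)/q\le2k\ell/q$. The Gaussian maximises entropy for a given second moment, so
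\begin{align*}
 h(Y_i\mid A'_W,\Gamma_W)-h(\sqrt sZ_i)
 &\le1+\frac{1-q}2+\frac q2\lg\frac{2k\ell}{qs}\\
 &\le2+(1-p)\kappa+\tfrac12\lg k.
\end{align*}
By~\eqref{eq:hard}, $h(Y)-h(\sqrt sZ)\ge(1-p/2)\kappa\ell$. Hence~\eqref{eq:fano} is at least $\ell(p\kappa/2-2-\frac12\lg k)$. By~\eqref{eq:params} this is at least $p\lambda\ell/20$ for large $\lambda$.
\end{proof}

\subsection{A lower bound on the information transfer}

Combine Lemmas~\ref{lem:Hupper} and~\ref{lem:Hlower}, using $p\lambda\ell_j/20-1\ge p\lambda\ell_j/40$, and sum over all second intervals. By Lemma~\ref{lem:count},
\[
 (w+4+2\lg L)\,\Ex P\ \ge\ L\cdot\frac n4\cdot\frac{p\lambda}{40}.
\]
Since $L=\Theta(\lambda/\lg\lambda)$, we obtain
\[
 \frac{\Ex P}{n}=\Omega\left(\frac{\lambda^2}{(w+\lg\lambda)\lg\lambda}\right).
\]

\subsection{The cost of a single answer}\label{sec:reading}

It remains to obtain the term $(\lg n)/w$. By Hoeffding's inequality, all but a $2^{-\Omega(n)}$ fraction of patterns have at least $n/16$ ones in every $\lfloor n/4\rfloor$ consecutive positions. Take such a pattern, and consider the streams $1^a0^{n-a}$ for $1\le a\le n/4$.

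Fix an arrival $t$ with $n/2\le t<n$. There are at least $n/16$ values of $a$ with $f[t-a+1]=1$, and they give distinct outputs $A[t]=\sum_{i<a}f[t-i]$. Once the coins are fixed, arrival $t$ is processed by a single decision tree of degree $2^w$. Runs with at most $(\lg n)/(4w)$ probes thus report at most $n^{1/4}$ different answers. They can succeed for at most $(2E+1)n^{1/4}\le3n^{3/4}$ of these values of $a$.

The expected number of successes is at least $pn/16$. So in expectation at least $pn/32$ values of $a$ need more than $(\lg n)/(4w)$ probes at arrival $t$. Summing over $t$ and averaging over $a$ gives a stream with expected amortised time $\Omega((\lg n)/w)$. This proves Theorem~\ref{thm:conv}(a), given Theorem~\ref{thm:toeplitz}.

\section{The hard distribution for convolution}\label{sec:toeplitz}

We now prove Theorem~\ref{thm:toeplitz}. In this section $C_1$, $C_2$ and all implied constants are absolute.

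We will repeatedly use the submodularity of entropy~\cite{KV}. Let $X,Y,Y'$ be independent vectors of finite variance, where $X$ has a non-degenerate Gaussian as an independent summand. Then
\begin{equation}\label{eq:sub}
 0\le h(X+Y'+Y)-h(X+Y')\le h(X+Y)-h(X).
\end{equation}
This is the data processing inequality $0\le I(Y;X+Y'+Y)\le I(Y;X+Y)$. We also need three published results.

\begin{fact}[Erd\H{o}s~\cite{Erdos}]\label{fact:erdos}
Suppose at least $m$ of the reals $c_j$ have $|c_j|\ge1$. With independent uniform signs, $\sum_j\pm c_j$ lies in any given open interval of length $2$ with probability at most $m^{-1/2}$.
\end{fact}

\begin{fact}[McDiarmid~\cite{McD}]\label{fact:mcd}
Suppose $d:\{0,1\}^s\to\mathbb R$ changes by at most $1$ when one bit is flipped. For a uniform argument and $y\ge0$, $\Pr[d\le\Ex d-y]\le e^{-2y^2/s}$.
\end{fact}

\begin{fact}[Zamir and Feder~\cite{ZF}]\label{fact:zf}
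Let $X$ have independent coordinates, each with finite variance and differential entropy. Let $X^*$ have independent Gaussian coordinates with $h(X^*_i)=h(X_i)$. Then $h(QX)\ge h(QX^*)$ for every matrix $Q$ of full row rank.
\end{fact}

\subsection{Well conditioned differences}

For $a\in\{0,1\}^{3\ell-1}$, let $M_a$ be the $\ell\times2\ell$ matrix with $M_a[i,j]=a[i+j]$. The next lemma finds two members of any large set whose matrices have a difference of controlled size and large determinant.

\begin{lem}\label{lem:flat}
Let $K\ge2$ and $K^2\le s\le\ell$ be integers. Every set $\calA\subseteq\{0,1\}^{3\ell-1}$ of density at least $2^{-s/K^4}$ contains $a,a'$ such that $G=M_a-M_{a'}$ has rows of squared norm at most $s$, and
\[
 \lg\det(s\,\Id+K^2GG^{\mathsf T})\ge\ell\,(\lg(K^2s)-C_1).
\]
\end{lem}
\begin{proof}
By averaging, we can fix the entries outside positions $\ell,\dots,\ell+s-1$ so that the members of $\calA$ with these entries form a set $\calA'\subseteq\{0,1\}^s$ of density at least $2^{-s/K^4}$. We will choose $a,a'\in\calA'$. Their difference $g$ lies in $\{-1,0,1\}^s$. Every row of $G$ is then a complete shifted copy of $g$, padded with zeros, which gives the bound on the rows.

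Write $\hat g(\theta)=\sum_jg[j]e^{2\pi\mathrm{i}j\theta}$, and define
\[
 \psi(x)=-\lg\min\{1,\max\{x,1/K\}\},\qquad
 \Psi(g)=\int_0^1\psi\big(|\hat g(\theta)|/\sqrt s\big)\,d\theta.
\]
The function $\psi$ is non-negative and $2K$-Lipschitz. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{eq:lip}
 |\Psi(g)-\Psi(g')|\le2K\|g-g'\|_2/\sqrt s.
\end{equation}

We first find $g$ with $\Psi(g)=O(1)$. Let $b$ be uniform in $\{0,1\}^s$ and let $\bar b$ be its complement, so that $g_b=b-\bar b$ is a vector of uniform signs. For each $\theta$, either at least half of the numbers $e^{2\pi\mathrm{i}j\theta}$ have real part of modulus at least $1/\sqrt2$, or at least half have imaginary part of that size. Fact~\ref{fact:erdos} therefore gives
\[
 \Pr\big[|\hat g_b(\theta)|\le x\sqrt s\big]=O(x+1/\sqrt s)=O(x)\qquad\text{for }x\ge1/K.
\]
Hence $\Ex\Psi(g_b)\le\int_0^{\lg K}O(2^{-y})\,dy=O(1)$. By Markov's inequality, $\Psi(g_b)=O(1)$ with probability at least $1/2$.

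Let $d(b)$ be the Hamming distance from $b$ to $\calA'$. Fact~\ref{fact:mcd} with $y=\Ex d$ gives $2^{-s/K^4}\le e^{-2(\Ex d)^2/s}$, so $\Ex d\le s/K^2$. With probability at least $3/5$, both $d(b)$ and $d(\bar b)$ are at most $5s/K^2$. Some $b$ therefore satisfies both this and $\Psi(g_b)=O(1)$. Let $a,a'$ be members of $\calA'$ nearest to $b,\bar b$. Then $\|g-g_b\|_2\le2\sqrt{5s}/K$, and~\eqref{eq:lip} gives $\Psi(g)=O(1)$.

We finish with the usual proof of Szeg\H{o}'s determinant inequality. Let
\[
 \varphi=s+K^2|\hat g|^2\ \ge\ K^2s\cdot2^{-2\psi(|\hat g|/\sqrt s)}.
\]
As every row of $G$ contains all of $g$, Parseval gives $z^{\mathsf T}(s\,\Id+K^2GG^{\mathsf T})z=\int\varphi|\hat z|^2$ for $z\in\mathbb R^\ell$. Take an orthonormal eigenbasis $z_1,\dots,z_\ell$ of this matrix. Then $\int|\hat z_i|^2=1$, and $\sum_i|\hat z_i(\theta)|^2=\ell$ for every $\theta$. By Jensen's inequality, the logarithm of the determinant is
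\[
 \sum_i\lg\int\varphi|\hat z_i|^2\ \ge\ \sum_i\int|\hat z_i|^2\lg\varphi\ =\ \ell\int\lg\varphi\ \ge\ \ell\,(\lg(K^2s)-2\Psi(g)).\qedhere
\]
\end{proof}

\subsection{The entropy grows until it is full}

Fix integers $K\ge2$ and $K^2\le s\le\ell$. For a finitely supported random vector $V$ in $\mathbb R^\ell$, put
\[
 \Phi(V)=h(V+\sqrt sZ)-h(\sqrt sZ)=I(V;V+\sqrt sZ).
\]
Let $x$ be uniform in $\{0,1\}^{2\ell}$ and independent of $V$. We call $a\in\{0,1\}^{3\ell-1}$ \emph{weak for $V$} if
\[
 \Phi(V+M_ax)\le\Phi(V)+\ell/K^2.
\]

\begin{lem}\label{lem:full}
If at least a $2^{-s/K^4}$ fraction of all $a$ are weak for $V$, then
\[
 \Phi(V)\ge\left(1-\frac{C_2}{\lg K}\right)\frac\ell2\lg\frac\ell s.
\]
\end{lem}
\begin{proof}
For $Y$ independent of $V$, write $\phi(Y)=\Phi(V+Y)-\Phi(V)$. By~\eqref{eq:sub}, $\phi(Y+Y')\le\phi(Y)+\phi(Y')$ whenever $V,Y,Y'$ are independent.

\emph{Step 1: differences add little entropy.} Let $a,a'$ be weak and $G=M_a-M_{a'}$. We claim that $\phi(Gx)\le4\ell/K^2$. For an independent copy $x'$ of $x$,
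\[
 M_ax+M_{a'}x'=Gx+M_{a'}(x+x'),
\]
and $\phi$ of the left side is at most $2\ell/K^2$. Now condition on $x+x'$, which cannot increase entropy. The set $T$ of coordinates where $x+x'$ equals $1$ is a uniformly random subset of $[2\ell]$. Given $x+x'$, the vector $x$ is uniform on $T$ and fixed elsewhere. Let $x_T$ denote a vector that is uniform on $T$ and zero elsewhere. Since entropy is invariant under translation,
\[
 \Ex_T\,\phi(Gx_T)\le2\ell/K^2.
\]
For each fixed $T$, subadditivity gives $\phi(Gx)\le\phi(Gx_T)+\phi(Gx_{[2\ell]\setminus T})$. Averaging over $T$ proves the claim.

\emph{Step 2: each scale is nearly full.} Let $\rho>0$ be such that $\rho^2$ is an integer with $s\le\rho^2\le\ell$. We claim that
\begin{equation}\label{eq:scale}
 h(V+K\rho Z)\le h(V+\rho Z)+C_2\ell.
\end{equation}
Apply Lemma~\ref{lem:flat} to the weak strings, with $\rho^2$ in place of $s$, to obtain $G$. Let $u$ be the sum of $K^2$ independent copies of $x$. Step~1 and subadditivity give $\phi(Gu)\le4\ell$. As $\rho Z$ is distributed as $\sqrt sZ$ plus an independent Gaussian, \eqref{eq:sub} yields
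\[
 h(V+\rho Z+Gu)\le h(V+\rho Z)+4\ell.
\]
Let $\xi$ be independent and uniform in $[0,1]^{2\ell}$, and put $N=\rho Z+G(u+\xi)$. Each coordinate of $G\xi$ has variance at most $\rho^2/12$, so $h(\rho Z+G\xi)-h(\rho Z)\le\ell$. Using~\eqref{eq:sub} again,
\begin{equation}\label{eq:VN}
 h(V+N)\le h(V+\rho Z)+5\ell.
\end{equation}

Next we compare $N$ with a Gaussian. The coordinates of $u$ are binomial with $K^2$ trials, so they take each value with probability at most $1/K$. The coordinates of $u+\xi$ are therefore independent with differential entropy at least $\lg K$. A Gaussian with this much entropy has variance at least $K^2/(2\pi e)$. Fact~\ref{fact:zf} with $Q=[\,\rho\,\Id\ \ G\,]$ and Lemma~\ref{lem:flat} give
\[
 h(N)\ge\tfrac12\lg\det(2\pi e\rho^2\,\Id+K^2GG^{\mathsf T})\ge\tfrac\ell2(\lg(K^2\rho^2)-C_1).
\]
Let $Z'$ be a fresh standard Gaussian vector. Each coordinate of $N+K\rho Z'$ has variance at most $\rho^2(1+K^2/4+1/12+K^2)\le2K^2\rho^2$. Hence $h(N+K\rho Z')\le h(N)+O(\ell)$. By both parts of~\eqref{eq:sub},
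\[
 h(V+K\rho Z')\le h(V+N+K\rho Z')\le h(V+N)+h(N+K\rho Z')-h(N).
\]
Together with~\eqref{eq:VN}, this proves~\eqref{eq:scale}.

\emph{Step 3: summing over scales.} Let $J$ be the least integer with $sK^{2J}>\ell$. Apply~\eqref{eq:scale} with $\rho=\sqrt sK^j$ for each $j\in[J]$. This gives
\[
 h(V+\sqrt sZ)\ge h(V+K^J\sqrt sZ)-C_2J\ell\ge h(\sqrt sZ)+J\ell(\lg K-C_2).
\]
Since $J\lg K\ge\frac12\lg(\ell/s)$, the lemma follows when $\lg K\ge C_2$. Otherwise it is trivial.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:toeplitz}}

Choose $K\ge2$ with $C_2/\lg K\le\eta$. After reversing its columns, a uniformly random Toeplitz matrix has the form $M[i,j]=d[i+j]$ for independent uniform bits $d[\cdot]$. For $r\in[k]$, columns $3r\ell,\dots,3r\ell+2\ell-1$ form a matrix $M_{a_r}$. The strings $a_r$ use disjoint parts of $d$, so they are independent and uniform.

Let $x_r$ be the corresponding part of $v$, and put $V_r=\sum_{i<r}M_{a_i}x_i$. Entropies are over $v$ and $Z$, with the matrix fixed. By~\eqref{eq:sub},
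\[
 0=\Phi(V_0)\le\Phi(V_1)\le\dots\le\Phi(V_k)\le\Phi(Mv)=I(v;Mv+\sqrt sZ)\le H(Mv).
\]
Let $\beta=(1-\eta)\frac\ell2\lg(\ell/s)$. Call step $r$ \emph{bad} if $\Phi(V_r)<\beta$ and $a_r$ is weak for $V_r$. The distribution of $V_r$ is determined by $a_0,\dots,a_{r-1}$. So by Lemma~\ref{lem:full}, each step is bad with probability less than $2^{-s/K^4}$.

Suppose that no step is bad. Then either some $\Phi(V_r)$ reaches $\beta$, or each of the $k$ steps adds more than $\ell/K^2$. In both cases $\Phi(Mv)\ge\min\{\beta,k\ell/K^2\}$. A union bound over the steps completes the proof.\qed

\section{The upper bound}\label{sec:upper}

We prove Theorem~\ref{thm:conv}(b). As in the online-to-offline reductions of~\cite{FiSt,CEPP}, we compute in advance what past inputs contribute to blocks of future outputs. The difficulty is that on a worst-case stream a single contribution can need $\Omega(\lg n)$ bits, even at precision $\sqrt n$. We therefore encode whole vectors of contributions. Set
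\[
 \Lambda=\big\lceil\max\{\lambda,\sqrt{\lg n}\}\big\rceil,\qquad
 E'=\frac{\sqrt n}{4\cdot2^\Lambda}\le\frac{1+E}4,\qquad \mu=\frac{E'}{10\lg n}.
\]
It suffices to estimate each output within $E'$. Rounding to the nearest integer is then exact if $E<1$, and has error at most $E'+1/2\le E$ otherwise. Replacing $\lambda$ by $\Lambda$ changes $\tau$ by only a constant factor.

Let $N$ be the least power of two with $N\ge n$. We maintain the last $N$ inputs and the arrival number modulo $N$, at a cost of $O(1+(\lg n)/w)$ per arrival. A \emph{block} is an interval $[i\ell,(i+1)\ell)$ of arrivals, where $\ell\le N$ is a power of two. Blocks that start together are handled from longest to shortest. We bound the cost over complete rounds of $N$ arrivals, which suffices for streams of length at least $n$.

\subsection{Vectors of contributions}

For a block $W$ and a set $X$ of earlier arrivals, let
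\[
 y(X,W)=\Big(\sum_{i\in X}f[t-i]\,U[i]\Big)_{t\in W}.
\]
Write $y(W)$ when $X$ contains all earlier arrivals. Then $A[t]=y(\{t\})+f[0]U[t]$. If $|W|=\ell$, then $y(X,W)=Mv$ for some $v\in\{0,1\}^n$, where $M$ is the $\ell\times n$ matrix with entries $f[a+b+1]$. Let $\calY_\ell$ be the set of vectors in $(\mu\mathbb Z)^\ell$ that are within $E'$ of some such $Mv$ in every coordinate.

\begin{lem}\label{lem:cover}
$\lg|\calY_\ell|=O(\ell\,(\Lambda+\lg(N/\ell)))$.
\end{lem}
\begin{proof}
The cubes $y+[0,\mu)^\ell$, for $y\in\calY_\ell$, are disjoint. Each of their points equals $Mv+z$ with $\|v\|_2\le\sqrt n$ and $\|z\|_2\le2E'\sqrt\ell$. So they lie in the image of a ball of radius $\sqrt2$ under the matrix $Q=[\,\sqrt nM\ \ 2E'\sqrt\ell\,\Id\,]$.

The rows of $Q$ have squared norm at most $2n^2$, so Hadamard's inequality gives $\det(QQ^{\mathsf T})\le(2n^2)^\ell$. The image is therefore an ellipsoid of volume at most $(O(n/\sqrt\ell))^\ell$. Dividing by $\mu^\ell$,
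\[
 |\calY_\ell|\le\big(O(2^\Lambda\sqrt{n/\ell}\,\lg n)\big)^\ell.
\]
The lemma follows since $\lg\lg n=O(\Lambda)$.
\end{proof}

\subsection{Long blocks}\label{sec:long}

Let $m_1=\max\{1,N/2^{8\Lambda}\}$. Our first task is to obtain an estimate of $y(W)$ at the start of each block $W$ of length $m_1$.

We need an additive encoding of $\calY_{m_1}$. In units of $\mu$, its vectors have integer coordinates of size $n^{O(1)}$. Take a prime $\pi$ that exceeds both $|\calY_{m_1}|^2$ and all differences between these coordinates. A random linear form modulo $\pi$ identifies two given vectors with probability $1/\pi$. So some linear form $\chi$ is injective on $\calY_{m_1}$. By Lemma~\ref{lem:cover} we can take $\lg\pi=O(m_1\Lambda+\lg n)$. Either $\Lambda\ge(\lg n)/16$ or $m_1\ge\sqrt n$, so the values of $\chi$ fit in $D=\Theta(m_1\Lambda)$ bits.

Let $B$ be the least power of two with $B\ge\sqrt\Lambda$. Put $b_j=\min\{N,m_1B^j\}$ for $0\le j\le J$, where $J=O(\Lambda/\lg\Lambda)$ is the first index with $b_J=N$. For a block $V$ of length $b_j$ with $j<J$, let $X_V$ be the arrivals that precede $V$ within its enclosing block of length $b_{j+1}$. For $j=J$, let $X_V$ be the $n$ arrivals before $V$. In both cases $|X_V|\le B|V|$.

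Each block of length $m_1$ in the current round has an \emph{accumulator}, initially zero. When $V$ starts, we read the inputs in $X_V$. For every block $W\subseteq V$ of length $m_1$, we round $y(X_V,W)$ to $(\mu\mathbb Z)^{m_1}$ and add its value under $\chi$ to the accumulator of $W$.

The $J+1$ sets $X_V$ with $V\supseteq W$ are disjoint and contain the $n$ arrivals before $W$. So the sum of the rounded vectors is within $(J+1)\mu\le E'$ of $y(W)$, and hence lies in $\calY_{m_1}$. When $W$ starts we read and clear its accumulator, and invert $\chi$ to recover this sum.

We implement the accumulators in one of two ways.
\begin{itemize}
\item If $w\ge\lg\Lambda$, we store them modulo $\pi$ in a packed array. All the additions for $V$ then cost $O(1+|V|\Lambda/w)$ probes. Reading and clearing one accumulator costs $O(1+D/w)$.
\item If $w<\lg\Lambda$, we use a redundant representation, a device also used by Fredman~\cite{Fredman} for partial sums. Write each summand in base $B$. For each of the $O(D/\lg B)$ digit positions and each of the $B$ digit values, keep a binary counter of how often that value has occurred in that position. The counters determine the sum, and each has $O(\lg(J+2))=O(\lg B)$ bits. Incrementing a binary counter that starts from zero takes $O(1)$ amortised probes. So an addition costs $O(D/\lg B)$ amortised probes, and reading and clearing an accumulator costs $O(BD)$.
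\end{itemize}
In both cases, the additions for one length $b_j$ cost $O(\Lambda/(w+\lg\Lambda))$ per arrival, plus $O(1)$ per block. Reading the inputs costs $O(B/w)$ per arrival, which is within the same bound. There are $O(1)$ blocks per arrival in total. In the second case, reading the accumulators costs $O(B\Lambda)=O(\Lambda^2/\lg^2\Lambda)$ per arrival. The amortised cost so far is therefore
\[
 O\left(1+\frac{\Lambda^2}{(w+\lg\Lambda)\lg\Lambda}\right).
\]

\subsection{Short blocks}

If $m_1=1$ we are done. Otherwise we pass the estimates down through lengths $m_1>m_2>\dots>m_R=1$. Here $m_{j+1}=\max\{1,m_j/r_j\}$, and $r_j$ is the largest power of two not exceeding $(N/m_j)^{1/4}$. Since $N/m_j\ge2^{8\Lambda}$, we have $r_j\ge(N/m_j)^{1/8}$. Thus $\lg(N/m_j)$ grows by a factor of at least $9/8$ in every step except possibly the last, and
\begin{equation}\label{eq:geom}
 \sum_j\lg(N/m_j)=O(\lg n).
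\end{equation}

Consider a block of length $m_j$ with its $r=m_j/\ell$ \emph{children} of length $\ell=m_{j+1}$. We cannot afford to let every child read all its earlier siblings. Instead we summarise each child by sampling, which is Maurey's empirical method~\cite{Pisier}.

Let $q=\lfloor\ell/(r\lg n)\rfloor$, and suppose first that $q\ge1$. If a child contains $c>0$ ones, sample $q$ of them with replacement and give each the weight $c/q$. The child affects at most $3n$ outputs. By Hoeffding's inequality and a union bound, some sample changes its contribution to each of these by at most $\ell\sqrt{(\lg n)/q}$. The \emph{summary} consists of $c$ and the first such sample, and takes $O(q\lg n)$ bits. If $q=0$ the summary is empty and we ignore the child.

The summaries of all $r$ children take $O(\ell)$ bits. Their total error in any output is $O(r\sqrt{m_j}\lg n)$ if $q\ge1$, and at most $r\ell\le r\sqrt{m_j\lg n}$ if $q=0$. Now
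\[
 r\sqrt{m_j}\le\sqrt N\,(N/m_j)^{-1/4}\le\sqrt N\,2^{-2\Lambda}.
\]
As $2^\Lambda\ge2^{\sqrt{\lg n}}$ grows faster than $\lg^2n$, the total error is at most $\mu$.

The algorithm performs three actions at each of these lengths.
\begin{enumerate}
\item When a block $W$ of length $m_j$ starts, we have its estimate of $y(W)$. For each child we write down the restriction of this estimate to the child, as an index into $\calY_\ell$.
\item When a child starts, we read its index and the summaries of its earlier siblings. We add their contributions and round to $(\mu\mathbb Z)^\ell$. This is the estimate for the child.
\item When a child ends, we read its inputs and write its summary.
\end{enumerate}
Each length adds at most $2\mu$ to the error. The error therefore never exceeds $(J+1+2R)\mu\le E'$, which also ensures that the restrictions belong to $\calY_\ell$.

Indices and summaries are kept in packed arrays. By Lemma~\ref{lem:cover} and $\Lambda\le\lg(N/\ell)$, each child costs $O(1+\ell\lg(N/\ell)/w)$ probes. By~\eqref{eq:geom}, the total is $O(1+(\lg n)/w)$ per arrival. This completes the proof of Theorem~\ref{thm:conv}(b).\qed

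\paragraph{The exceptional patterns}
Suppose that $f[d]=0$ for $1\le d<n^{1-\epsilon}$, which holds for at least a $2^{-n^{1-\epsilon}}$ fraction of patterns. Run Section~\ref{sec:long} with $\Lambda=\lceil\lg n\rceil$, taking $m_1$ to be the largest power of two not exceeding $n^{1-\epsilon}$. Then $A[t]=y(W)[t]+f[0]U[t]$ throughout each block $W$ of length $m_1$. We can store $y(W)$ entry by entry and omit the short blocks. Now $J=O(1+\epsilon\lg n/\lg\lg n)$, so exact answers cost $O(1+\epsilon\tau_0)$ for large $n$. The constant in Corollary~\ref{cor:exact} must therefore depend on $\epsilon$.

\section{Hamming distance and $L_2$-rearrangement}

We prove Theorem~\ref{thm:other}. Let $S$ be the last $n$ bits of the stream, and let $|S|$ be its number of ones.

\subsection{Hamming distance}

The Hamming distance equals $|F|+|S|-2\langle F,S\rangle$, and $|S|$ can be maintained in $O(1+(\lg n)/w)$ time per arrival. So each of Hamming distance and convolution reduces to the other with this overhead. We have $(\lg n)/w=o(\tau_0)$, and every algorithm takes at least unit time. Both bounds thus follow from Theorem~\ref{thm:conv}(b) and Corollary~\ref{cor:exact}.

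\subsection{The lower bound for $L_2$-rearrangement}

An optimal rearrangement sends the $i$-th one to the $i$-th one and the $i$-th zero to the $i$-th zero~\cite{Amir}. Indeed, uncrossing two equal symbols never increases the cost.

Encode $0$ as $01$ and $1$ as $10$. In any encoded string, the $i$-th one and the $i$-th zero both lie in the $i$-th pair. The distance between two encoded strings is therefore twice the Hamming distance between the originals.

Take a pattern of length $n/2$ that is hard for Hamming distance, and encode it. Given an $L_2$-rearrangement algorithm for the result, first feed it $(01)^{n/2}$, and then feed it the encoding of each arriving bit. This solves the Hamming distance problem with half the error and a constant factor more amortised time, which proves the lower bound.

\subsection{The upper bound for $L_2$-rearrangement}

We report $\infty$ unless $|S|=|F|=c$. In that case, measure positions from the right, starting at $0$. Let $p_1<\dots<p_c$ and $q_1<\dots<q_c$ be the positions of the ones in $S$ and in $F$. Define $p'_i$ and $q'_i$ in the same way for the zeros. The distance is
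\[
 2\sum_{d\in[n]}d^2-2\sum_ip_iq_i-2\sum_ip'_iq'_i.
\]
We treat the ones, as the zeros are symmetric (the $n$ initial zeros are fed in during preprocessing). For $c\ge1$,
\[
 \sum_ip_iq_i=p_1\sum_iq_i+\sum_{i<c}(p_{i+1}-p_i)\sum_{j>i}q_j.
\]
We maintain $p_1$ directly. The last sum is an online convolution of a fixed vector with the sequence of \emph{gaps} between consecutive ones of the stream. We cap $p_1$ and all gaps at $n$, which does not affect any finite answer.

Run the algorithm of Section~\ref{sec:long} on the gap sequence, with $m_1=1$ and $\Lambda=\lceil\lg n\rceil$. All contributions are integers of $O(\lg n)$ bits, so we accumulate them exactly, without rounding or $\chi$. We keep the latest value of the convolution in memory.

Only the cost of reading the inputs changes. We store the last $N$ gaps in unary in a circular buffer. Every set $X_V$ is a suffix of the gaps seen before $V$, so it can be read by scanning backwards. Each gap is read $O(B)$ times for each length $b_j$. After $T$ arrivals, the gaps have total unary length $O(T+n)$. Reading thus still costs $O(B/w)$ per arrival for each length, plus $O(1)$ per block. The total amortised time is $O(\tau_0)$, which completes the proof of Theorem~\ref{thm:other}.\qed

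\end{document}
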